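# Generalized yrast states of a Bose condensate in a harmonic trap: the exact universality class and the excitation gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $N$ weakly interacting bosons in a 2d harmonic trap, Hussein and Vorov gave a sufficient condition on the interaction under which the condensed vortex states have the lowest energy at given total and internal angular momenta. We replace it by a criterion which, for large $N$, is necessary and sufficient apart from its borderline case. The criterion is the sign of a one-particle variational constant, and it becomes explicit for slow rotation. In the resulting class, the gap above the state with internal angular momentum $8\le J\le N$ is of exact order $1+(J^3/N)^{1/2}$. For $J\sim N^{1/3}$, the low levels converge to those of a two-photon driven Kerr oscillator.

A trapped Bose gas responds to rotation by forming vortices. Its lowest states at given angular momentum $L$, the *yrast states*, record how this happens. At weak coupling one has to diagonalize the interaction within a single degenerate oscillator level [1,2]. For contact repulsion and $L\le N$, Bertsch and Papenbrock [3] found numerically that the yrast states are elementary symmetric polynomials in the coordinates relative to the center of mass. These were then shown to be exact eigenstates [4].

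Hussein and Vorov [5] proved that these states minimize the energy at fixed total and internal angular momenta whenever certain numbers $\lambda_4,\lambda_6,\dots$ are all non-negative. With Van Isacker [6], they verified this condition for large families of potentials and left open what happens when it fails.

Less is known about the excitations. For contact forces and slow rotation, the low levels are $27n(n-1)/68$ in units of the pair energy, where $n$ counts octupole quanta [7–10]. This formula is obtained for $N\to\infty$ at fixed $L$. For $L$ comparable to $N$, a gap of order $N$ was observed numerically [8]. The recent gap theorems for Laughlin states [11] concern the other end of the yrast line.

In this work we determine the universality class at large $N$, up to its boundary (Theorem 1). We then find the order of the gap uniformly in the angular momentum (Theorem 2), and the spectrum in the regime where the octupole formula breaks down (Theorem 3).

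We use oscillator units. One-particle states belong to the Bargmann space $\mathcal F$, with orthonormal basis $u_k=z^k/\sqrt{k!}$. Particle $i$ has angular momentum $l_i=z_i\partial_i$, and a pair has relative angular momentum $m_{ij}=\frac12(z_i-z_j)(\partial_i-\partial_j)$. Let $P_m$ project a pair on the value $m$, which is even for bosons.

Let $\mathcal S_{N,J}$ be the symmetric homogeneous polynomials of degree $J$, and $\mathcal H_{N,J}$ the subspace annihilated by $D=\sum_i\partial_i$. Put $Z=\sum_i z_i/N$. The sector with angular momentum $L$ and $v$ center-of-mass quanta is $Z^v\mathcal H_{N,J}$, with $J=L-v$. The interaction acts only on the second factor. The identity $\sum_{i<j}m_{ij}=NJ/2$ gives the decomposition of [5],

$$\tilde H=N+L+\binom N2V_0-\frac{NJ}{4}(V_0-V_2)+H,\qquad V_m=\int_0^\infty V(\sqrt{2t})\,\frac{e^{-t}t^m}{m!}\,dt,$$

$$H=\sum_{i<j}h_{ij},\qquad h=\sum_{m\ge4}\lambda_mP_m,\qquad \lambda_m=V_m-V_0+\frac m2(V_0-V_2).\tag{1}$$

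Throughout, we assume effective repulsion, $V_0>V_2$, and $V_m=o(m)$. Thus $\lambda_m\to\infty$ and $|\lambda_m|\le Cm$. No sign is assumed for any individual $\lambda_m$. We compare $H$ with

$$W=\sum_{i<j}g_{ij},\qquad g=\sum_{m\ge4}P_m .$$

Write $e_k$ for the elementary symmetric polynomials in $\tilde z_i=z_i-Z$.

**(a)** *For $2\le J\le N$, the kernel of $W$ in $\mathcal H_{N,J}$ is spanned by $e_J$.*

Every state is a polynomial $P(e_2,\dots,e_N)$. In the coordinates $y=(z_1-z_2)/2,\tilde z_3,\dots,\tilde z_N$, the $y$-dependent part of $e_k$ is $-y^2e'_{k-2}$. Here $e'_0=1$, and $e'_1,\dots,e'_{N-2}$ are the algebraically independent elementary symmetric polynomials in $\tilde z_3,\dots,\tilde z_N$. So the state has degree $2\deg P$ in $y$. It is annihilated by $W$ exactly when this degree is at most two. ∎

For $0<\ell\le1$, let $\kappa_N(\ell)$ be the largest constant such that $H\ge\kappa_N(\ell)W$ in all sectors with $J\le\ell N$. By (a), the states $Z^ve_J$ are the lowest in all these sectors exactly when $\kappa_N(\ell)\ge0$. The mean-field counterpart of $\kappa_N$ is

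$$\kappa(\ell)=\inf_{\bar l(f)<\ell}\frac{\langle f\otimes f,\,h\,f\otimes f\rangle}{\|g(f\otimes f)\|^2},\qquad \bar l(f)=\frac{\langle f,zf'\rangle}{\|f\|^2}.\tag{2}$$

Orbitals with $g(f\otimes f)=0$ are excluded from the infimum, and we call them *null*. Put $f\vee w=\frac12(f\otimes w+w\otimes f)$ and $\chi_k=\sqrt2\,u_0\vee u_k$, and define

$$\epsilon_k=\langle\chi_k,h\chi_k\rangle=2^{1-k}\sum_{m\ge4,\ \rm even}\binom km\lambda_m,\qquad \sigma_k=\|g\chi_k\|^2=1-2^{1-k}\Big[1+\binom k2\Big],$$

$$\kappa(0)=\min\Big\{\lambda_4,\ \lambda_6,\ \inf_{k\ge7}\epsilon_k/\sigma_k\Big\}.\tag{3}$$

Then $\kappa(0)$ is the infimum of $h$ on the closed span $\mathcal M$ of $(z_1-z_2)^6$ and the vectors $g\chi_k$, $k\ge4$.

We shall prove that $\kappa_N\to\kappa$. Deducing exact positivity in high degree from positivity on product states is the idea behind the theorems of Quillen and of Catlin and D'Angelo [12]. Here both forms in (2) vanish on the null orbitals, so we first study those.

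If $f$ is null, $f(z+y)f(z-y)$ is a polynomial of degree at most two in $y$. Counting its roots shows that $f$ has at most one zero. The zero-free factor $e^{p(z)}$ must then satisfy $p''=0$. Hence the null orbitals are the functions $(A+Bz)e^{bz}$.

Expand a symmetric pair function as $\phi(z+y,z-y)=\sum_m\phi_m(z)y^m/m!$, and write $\phi_{[M]}$ for its homogeneous part of degree $M$. For $\phi=f\otimes f$, the Taylor coefficients of the $\phi_m$ with $m\ge4$ are quadrics in $x_k=f^{(k)}(0)$. Let $\mathfrak I$ be the ideal they generate, and give $x_k$ weight $k$. Up to weight six the generators are one half of $\phi_4,\phi_4',\phi_4'',\phi_6$ at the origin:

$$I=x_0x_4-4x_1x_3+3x_2^2,\qquad I'=x_0x_5-3x_1x_4+2x_2x_3,$$
$$I''=x_0x_6-2x_1x_5-x_2x_4+2x_3^2,\qquad S=x_0x_6-6x_1x_5+15x_2x_4-10x_3^2 .$$

Set $G=(I''-S)/72$ and $c_k=(\log f)^{(k)}(0)$, and let

$$F=x_0^4(c_3^2+4c_2^3)=x_0^2x_3^2+4x_0x_2^3-6x_0x_1x_2x_3+4x_1^3x_3-3x_1^2x_2^2 .$$

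Direct expansion gives

$$3F=18x_0^2G-x_0x_1I'+(4x_0x_2-3x_1^2)I.\tag{4}$$

**(b)** *For each $k\ge4$ choose a quadric $Q_k\in\mathfrak I$ of weight $k$ that contains the term $x_0x_k$. Every quadric $q\in\mathfrak I$ of weight $M$ satisfies an identity*

$$x_0^rq=\sum_{k\le M}B_kQ_k+BG,\tag{5}$$

*where $B_k$ and $B$ are homogeneous of degree $r$ and have weights $M-k$ and $M-6$.*

Invert $x_0$ and use the $Q_k$ to eliminate $x_4,x_5,\dots$ from $q$. The remainder is a polynomial in $x_0^{\pm1},c_1,c_2,c_3$. It vanishes on $f=A(1+tz)e^{bz}$, for which $(c_1,c_2,c_3)=(b+t,-t^2,2t^3)$. These points fill the irreducible hypersurface $c_3^2+4c_2^3=0$, so the remainder is a multiple of $F$. Now use (4) and clear denominators. ∎

Call a pair function $\phi\in\operatorname{Ran}g$ *admissible at $f$* if $\phi\otimes f^{\otimes r}$ lies in the closure of $g_{12}\operatorname{Sym}^{r+2}\mathcal F$ for every $r$. We regard a quadric also as a linear functional on pair functions. Suppose $\sum_ip_iq_i=0$, with quadrics $q_i\in\mathfrak I$ and forms $p_i$ of degree $r$. Then $\sum_i q_i\otimes p_i$ annihilates $\operatorname{Sym}^{r+2}\mathcal F$. Since $q_i\circ g=q_i$, it also annihilates $g_{12}\operatorname{Sym}^{r+2}\mathcal F$. Every admissible $\phi$ therefore satisfies

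$$\sum_ip_i(f)\,q_i(\phi)=0.\tag{6}$$

If $f$ is null, (6) also holds for $\phi=g(f\vee w)$, by differentiating $\sum_i p_iq_i=0$ in the direction $w$. Here $w$ need only be analytic near the origin.

All of this remains valid for Taylor coefficients at another point $z_0$. Apply (5) there, taking for $Q_k$ the derivatives of $\phi_4$. We obtain a uniqueness statement:

$$f(z_0)\ne0,\quad \phi\text{ satisfies (6)},\quad\phi_4\equiv0,\quad\phi_6(z_0)=0\quad\Longrightarrow\quad\phi=0.\tag{7}$$

**(c)** *Let $\phi$ be admissible at $f$.*

1. *If $f$ is not null, $\phi$ is a multiple of $g(f\otimes f)$.*
2. *If $f=(A+Bz)e^{bz}$ with $B\ne0$, then $\phi=g(f\vee w)$ for some $w\in\mathcal F$.*
3. *If $f=1$, then $\phi\in\mathcal M$.*

For the first case, apply (6) to the relations $qq'-q'q=0$.

The unitary translations $f\mapsto e^{\bar cz-|c|^2/2}f(z-c)$ commute with every $P_m$. In the second case we may therefore take $f=z-a$. Then

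$$(f\vee w)_m=(z-a)w^{(m)}-mw^{(m-1)}.$$

Near a point $z_0\ne a$, solve the differential equation $(f\vee w)_4=\phi_4$. The homogeneous solution $(z-a)^7$ has $(f\vee w)_6=-10080(z-a)^2$, so we can also match $\phi_6(z_0)$. By (7), $\phi=g(f\vee w)$ locally. This gives $4w^{(5)}=\phi_4''-\phi_6$, so $w=\sum_k w_ku_k$ is entire. Moreover,

$$\phi_{[k+1]}=g\,(w_k\,u_1\vee u_k-a\,w_{k+1}\,u_0\vee u_{k+1}).\tag{8}$$

For large $k$, the two vectors $u_1\vee u_k$ and $u_0\vee u_{k+1}$ are orthogonal and have norm $2^{-1/2}$. Their $m\le2$ components tend to zero. Thus $|w_k|\le C\|\phi_{[k+1]}\|$ for large $k$, and $w\in\mathcal F$.

In the third case take $Q_k$ proportional to $\langle g\chi_k,\cdot\rangle$. At $f=1$ all coefficients of positive weight in (5) vanish. For $M\neq6$, (6) then shows that $\phi_{[M]}$ is determined by $Q_M(\phi)$. Since $g\chi_M$ also satisfies (6), $\phi_{[M]}$ is a multiple of it. In degree six, $\mathcal M$ is the whole two-dimensional range of $g$. ∎

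**(d)** *If $\phi$ is admissible at $f$ and $\bar l(f)\le\ell\le1$, then $\langle\phi,h\phi\rangle\ge\kappa(\ell)\|\phi\|^2$. Also, $\kappa(\ell)\le\kappa(0)$.*

For $\ell=0$ this follows from (c), so let $\ell>0$. The forms in (2) are continuous in the norm $\|(1+l)^{1/2}f\|$.

An orbital with $\bar l(f)=\ell$ is a limit of orbitals with smaller $\bar l$. Use $f(tz)$ with $t\uparrow1$, or $z+t$ with $t\to0$ if $f$ is a multiple of $z$. These approximants are null if $f$ is. This settles the first case of (c).

For null $f$, inserting $f+tw$ in (2) and letting $t\to0$ proves the inequality for $g(f\vee w)$ whenever $\bar l(w)<\infty$. In the second case of (c), truncate the series of $w$ at order $k$. By (8), this produces $\sum_{M\le k}\phi_{[M]}+w_k\,g(u_1\vee u_k)$. The last term tends to zero in form norm along a subsequence with $k|w_k|^2\to0$. Thus the inequality passes to $\phi$.

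The remaining orbitals $e^{bz}$ can be translated to $f=1$. Put $f_t=1+tz$, $X=1+t(z_1+z_2)/2$ and $Y=t(z_1-z_2)/2$. Then

$$f_t\vee f_t^7=X^8+14X^6Y^2-14X^2Y^6-Y^8 .$$

So $t^{-6}g(f_t\vee f_t^7)$ tends to a nonzero multiple of $(z_1-z_2)^6$. Every polynomial in $\mathcal M$ is therefore a limit of polynomials $g(f_t\vee w_t)$ of bounded degree. The inequality holds on all of $\mathcal M$, which also gives $\kappa(\ell)\le\kappa(0)$. ∎

To pass to many particles, we must control pairs with large angular momentum. Let $\pi_{23}$ exchange particles 2 and 3, put $T=l_1+l_2+l_3$, and let $\mathbf 1$ denote spectral projections.

**(e)** *For each $K\ge2$ there is a $K'$ with the following property. If $\Theta$ is symmetric in its first three variables and supported in $T>K'$, then $\Phi=g_{12}\Theta$ satisfies*

$$\min\big\{\|\mathbf 1_{m_{12}>K}\Phi\|^2,\ \langle\Phi,\pi_{23}\Phi\rangle\big\}\ \ge\ \tfrac15\|\Phi\|^2-3\|\mathbf 1_{l_3>K}\Phi\|^2.\tag{9}$$

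Suppose $X$ and $Y$ count the quanta in two subspaces that together span a finite space of oscillator modes. Then $e^{-X}e^{-Y}$ is the second quantization of a matrix of norm $\theta<1$. On states with $n$ quanta,

$$\|\mathbf 1_{X\le K}\mathbf 1_{Y\le K}\|\le e^{2K}\theta^n.\tag{10}$$

Let $j$ be the internal angular momentum of the three particles. It commutes with $T$, $m_{12}$ and the permutations. Fix a large value of $j$ and put $\eta=\mathbf 1_{m_{12}\le K}\Theta$.

Applying (10) to $m_{12}$ and $m_{13}$ on the two internal modes gives $\langle\eta,\pi_{23}\eta\rangle=o(1)\|\eta\|^2$ as $j\to\infty$. The symmetrization of $\eta$ then has squared norm $(\frac13+o(1))\|\eta\|^2$. Since $\|\eta\|^2=\langle\Theta,\eta\rangle$ and $\Theta$ is symmetric, $\|\eta\|^2\le(\frac13+o(1))\|\Theta\|^2$.

The first quantity in (9) equals $\|\Theta\|^2-\|\eta\|^2$. The second equals $\|\Theta\|^2-2\|\eta\|^2+\langle\eta,\pi_{23}\eta\rangle$, where now $\eta$ is defined with $K=2$. Both are at least $\frac14\|\Phi\|^2$ when $j$ exceeds some $j_0$. For general $\Theta$, both are therefore at least $\frac14\|\Phi\|^2-\frac54\|\mathbf 1_{j\le j_0}\Phi\|^2$.

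Finally, (10) applied to $j$ and $l_3$ gives $\|\mathbf 1_{j\le j_0}\Phi\|\le\|\mathbf 1_{l_3>K}\Phi\|+o(1)\|\Phi\|$ as $K'\to\infty$. This yields (9). ∎

We now use the quantum de Finetti theorem [13]. It says that a family of positive trace-class operators on the spaces $\operatorname{Sym}^r\mathcal F$, consistent under partial traces, equals $\int|f^{\otimes r}\rangle\langle f^{\otimes r}|\,d\mu(f)$ for a unique positive measure $\mu$ on unit vectors modulo phase.

**(f)** *Let $\Psi_N$ be symmetric polynomials of degree at most $\ell_NN$, where $\ell_N\le1$ and $\ell_N\to\ell$. Let $\langle\cdot\rangle$ denote expectations in $\Phi_N=g_{12}\Psi_N/\|g_{12}\Psi_N\|$. Along a subsequence, the density matrices of the first $r+2$ particles converge weakly to*

$$\Gamma^{(r)}=\int\gamma_f\otimes|f^{\otimes r}\rangle\langle f^{\otimes r}|\,d\mu(f).$$

*The measure $\mu$ has mass $1-\delta\le1$. Almost everywhere, $\bar l(f)\le\ell$ and $\gamma_f$ is a density matrix whose range is admissible at $f$. If $\langle h_{12}\rangle$ is bounded above, then $\delta=0$. In all cases,*

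$$\liminf\langle\pi_{23}\rangle\ge\frac\delta5+\int\operatorname{Tr}\big[\gamma_f\,(1\otimes|f\rangle\langle f|)\big]\,d\mu.\tag{11}$$

Take weak limits for all $r$. They are consistent, because $\langle l_3\rangle\le N/(N-2)$. For a bounded operator $B\ge0$ on the pair, apply the de Finetti theorem to $\operatorname{Tr}_{12}(B\Gamma^{(r)})$. By uniqueness, the resulting measures are linear in $B$ and dominated by $\|B\|\mu$, where $\mu$ is the measure for $B=1$. Their Radon–Nikodym derivatives define $\gamma_f$.

Each density matrix is supported in the closure of $g_{12}\operatorname{Sym}^{r+2}\mathcal F$, and so is the limit. This proves admissibility. By symmetry, $\langle l_3\cdots l_{r+2}\rangle\le\ell^r+o(1)$. Hence $\int\bar l(f)^rd\mu\le\ell^r$ for all $r$, and $\bar l(f)\le\ell$ almost everywhere.

The lost mass is $\delta=\lim_{K'\to\infty}\lim_N\langle\mathbf 1_{T>K'}\rangle$, and $\langle\mathbf 1_{l_3>K}\rangle\le2/K$. Apply (9) to the part with $T>K'$, and let $N$, $K'$ and $K$ tend to infinity in that order. The second quantity in (9) gives (11). If $\langle h_{12}\rangle\le C$, then $\lambda_m\to\infty$ makes $\langle\mathbf 1_{m_{12}>K}\rangle$ uniformly small, and the first quantity gives $\delta=0$. ∎

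We can now compare the two constants. If $\bar l(f)<\ell$, restrict $f^{\otimes N}$ to degrees at most $\ell N$. The law of large numbers and dominated convergence show that $\langle H\rangle/\langle W\rangle$ in this state tends to the quotient in (2). Thus $\limsup\kappa_N(\ell)\le\kappa(\ell)$.

Conversely, apply (f) to states attaining $\kappa_N(\ell)$. For these, $\langle h_{12}\rangle=\kappa_N(\ell)$ is bounded, so $\delta=0$. Lower semicontinuity and (d) give

$$\liminf\kappa_N(\ell)\ge\int\operatorname{Tr}(h\gamma_f)\,d\mu\ge\kappa(\ell).\tag{12}$$

The same argument, along a diagonal sequence with $\ell_N\to0$, gives $\liminf_{\ell\to0}\kappa(\ell)\ge\kappa(0)$. We have obtained the first result.

**Theorem 1.** *Let $V_0>V_2$, $V_m=o(m)$ and $0<\ell\le1$. Then $\kappa_N(\ell)\to\kappa(\ell)$ as $N\to\infty$. Consequently, for all sufficiently large $N$:*

- *If $\kappa(\ell)>0$, then $Z^ve_J$ is the unique lowest state in every sector with $2\le J\le\ell N$.*
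- *If $\kappa(\ell)<0$, then some such sector contains a lower state.*

*As $\ell\to0$, $\kappa(\ell)$ increases to the explicit constant (3).*

From now on we assume $\kappa(\ell)>0$. Then $\lambda_4,\lambda_6$ and all $\epsilon_k$ are positive, and $H\ge cW$ for $J\le\ell N$ and large $N$. Constants $c,C$ may depend on $V$ and $\ell$. Let $\Delta(N,J)$ be the lowest positive eigenvalue of $H$ on $\mathcal H_{N,J}$, and put

$$\rho=J/N,\qquad \nu=1+(J^3/N)^{1/2}.$$

For $\rho$ bounded away from zero we square the Hamiltonian, as in [14]. For any symmetric $\Psi$, with expectations in the normalized vector $g_{12}\Psi$,

$$\frac{\|W\Psi\|^2}{\langle\Psi,W\Psi\rangle}=1+2(N-2)\langle\pi_{23}\rangle+\binom{N-2}2\langle g_{34}\rangle.\tag{13}$$

**(g)** *For $4\le J\le\ell N$ and large $N$, $\Delta\le2N\lambda_4$. If $W$ has positive eigenvalues $E=o(N)$ on a sequence of spaces $\mathcal H_{N,J}$ with $J\le N$, then $\rho\to0$.*

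Take $\Psi=e_2e_{J-2}$. It has degree four in $z_1-z_2$, so $H\Psi=\lambda_4W\Psi\ne0$. It contains no term $(z_1-z_2)^4(z_3-z_4)^4$, so $g_{12}g_{34}\Psi=0$. The first claim follows from (13) and $\Delta\le\|H\Psi\|^2/\langle\Psi,H\Psi\rangle$.

For an eigenvector, the left side of (13) is $E$. Also $(N-2)\langle\pi_{23}\rangle\ge-1$, because $1+\sum_{i\ge3}\pi_{2i}$ acts on $g_{12}\Psi$ as a positive multiple of a symmetrizer. So $\langle g_{34}\rangle=o(1/N)$ and $\limsup\langle\pi_{23}\rangle\le0$.

By (f), $\delta=0$ and almost every $f$ is null. By (11), every $\phi\in\operatorname{Ran}\gamma_f$ is orthogonal to all $f\vee w$. In the second case of (c) this forces $\phi=0$, which is impossible. Hence almost every $f$ is a multiple of some $e^{bz}$, and the probability of $m_{34}=2$ tends to zero.

It follows that $\langle m_{34}\rangle\le o(1)+J\langle g_{34}\rangle\to0$. Since $\delta=0$ and $T\le N$, we also have $\langle m_{12}\rangle,\langle m_{13}\rangle\le\langle T\rangle=o(N)$. Therefore $NJ/2=\sum_{i<j}\langle m_{ij}\rangle=o(N^2)$. ∎

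It remains to treat small $\rho$. Let $a_k$ annihilate the orbital $u_k$, put $n_k=a_k^\dagger a_k$, and turn polynomials into operators by $x_k\mapsto\sqrt{k!}\,a_k$. The quadric $q=\langle\phi,f\otimes f\rangle/\sqrt2$ then satisfies $q^\dagger q=\sum_{i<j}|\phi\rangle\langle\phi|_{ij}$.

All vectors below have $N-O(1)$ particles and degree at most $J$. On them, $n_0=N(1-O(\rho))$ and $\sum_{k\ge1}kn_k\le J$. In particular, $\|a_k\|\le\sqrt J$ for $k\ge1$.

Let $H_{[M]}$ and $W_{[M]}$ be the parts of $H$ and $W$ that act on pairs of degree $M$. The normalized pair state with quantum numbers $m,M$ corresponds to the quadric $[2^{M+1}m!(M-m)!]^{-1/2}\partial^{M-m}\phi_m(0)$. Completing a square gives

$$H_{[6]}=\frac{\lambda_4}{1536}I''^\dagger I''+\frac{\lambda_6}{23040}S^\dagger S=c\,Q_6^\dagger Q_6+U\,G^\dagger G,\qquad U=\frac{27\lambda_4\lambda_6}{8(15\lambda_4+\lambda_6)},\tag{14}$$

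where $Q_6\propto15\lambda_4I''+\lambda_6S$. For $k\ne6$, let $Q_k$ be the quadric of $g\chi_k$. Related operators for $k=4,5,6$ were introduced for contact forces in [9].

Normalize them as $Q_k=a_0a_k+q_k$. Then $q_k$ involves only $a_1,\dots,a_{k-1}$. For $k\neq6$, its pair vector has squared norm $\sigma_k^{-1}-1=O(k^22^{-k})$. Hence the coefficients of all the $q_k$ are absolutely summable, even with a polynomial weight in $k$.

The decisive operator is $R=F/(6N)$:

$$R=\frac1N\Big[a_0^2a_3^2+\tfrac{4\sqrt2}3a_0a_2^3-2\sqrt3\,a_0a_1a_2a_3+\tfrac{2\sqrt6}3a_1^3a_3-a_1^2a_2^2\Big].\tag{15}$$

By (4),

$$R=\frac{a_0^2}{N}G+O(\sqrt\rho)\,Q_4+O(\sqrt\rho)\,Q_5.\tag{16}$$

Since $F$ is invariant under $f\mapsto e^{bz}f$, $R^\dagger$ commutes with $D$. We also have $D=a_0^\dagger a_1+\sum_{k\ge1}\sqrt{k+1}\,a_k^\dagger a_{k+1}$, where the sum has norm at most $J$. Consequently, for $p=0,1$,

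$$\|a_1\xi\|^2\le\frac CN\big(\|D\xi\|^2+J^2\|\xi\|^2\big),\qquad \sum_{k\ge4}k^p\|a_k\xi\|^2\le\frac CN\Big(\sum_kk^p\|Q_k\xi\|^2+J^2\|\xi\|^2\Big).\tag{17}$$

**(h)** *There is $\rho_0>0$ such that, on $\mathcal S_{N,J}$ with $\rho\le\rho_0$ and for $p=0,1$,*

$$\sum_{M\ne6}M^pW_{[M]}\le C\sum_{k\ne6}k^pQ_k^\dagger Q_k+C\rho\,W_{[6]}.\tag{18}$$

*Moreover, $H'=\sum_kQ_k^\dagger Q_k+R^\dagger R$ satisfies $cW\le H'\le CW$.*

Let $\Phi=g_{12}\Psi$, let $\Phi_n$ be its part with $T=n$, and let $p_i$ project on $l_i=0$. Use (9) with $K=2$, together with $p_3\pi_{23}p_3=p_2p_3$. For $n>K'\geq6$ this gives

$$\|\Phi_n\|^2\le C\|p_2p_3\Phi_n\|^2+C\|(1-p_3)\Phi_n\|^2.$$

By the definition of $Q_n$, $\binom N2\|p_2p_3\Phi_n\|^2\le\|Q_n\Psi\|^2$. By symmetry in particles $3,\dots,N$,

$$\langle\Phi,T^p(1-p_3)\Phi\rangle\le C\rho\,\langle\Phi,(l_1+l_2)^p\Phi\rangle .$$

Multiplying by $n^p$ and summing bounds the terms $M>K'$ of (18), with an error $C\rho\sum_MM^pW_{[M]}$.

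For the finitely many $M\le K'$ with $M\ne6$, use (5). A form of degree $r$ has norm $O(N^{r/2})$, and norm $O(\sqrt\rho\,N^{r/2})$ if its weight is positive. Thus $W_{[M]}\le CQ_M^\dagger Q_M+C\rho W$. Absorbing the errors proves (18).

The comparison with $H'$ follows from (16) and (18), since $Q_6$ and $G$ span the quadrics of weight six in $\mathfrak I$. ∎

Our trial states will lie in the common kernel $\mathcal K$ of the $Q_k$. Let $\Pi$ project on the states with $n_k=0$ for all $k\ge4$.

**(i)** *For $J\le N$, $\Pi$ maps $\mathcal K\cap\mathcal S_{N,J}$ bijectively onto $\Pi\mathcal S_{N,J}$.*

Regard states as polynomials in the creation operators, so that $\mathcal K^\perp$ is a graded part of the ideal generated by the $Q_k^\dagger$. A monomial containing $a_k^\dagger$ with $k\ge4$ also contains $a_0^\dagger$, because $J\le N$. Replacing $a_0^\dagger a_k^\dagger$ by $-q_k^\dagger$ lowers the power of $a_0^\dagger$. Repeating this shows that $\mathcal S_{N,J}=\mathcal K^\perp+\Pi\mathcal S_{N,J}$. The sum is direct, since the equations $Q_k=0$ can be solved for arbitrary $x_0\ne0,x_1,x_2,x_3$. ∎

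The operator $R$ preserves $\mathcal K$ and commutes with $\Pi$. It maps $\Pi\mathcal S_{N,J}$ onto $\Pi\mathcal S_{N-4,J-6}$, because multiplication by $R^\dagger$ is injective. We also need Wick's rule [15]. For polynomials $A,B$ in the annihilators,

$$AB^\dagger=\sum_\alpha\frac1{\alpha!}(\partial^\alpha B)^\dagger\,\partial^\alpha A,\tag{19}$$

where $\partial^\alpha$ differentiates with respect to the $a_k$. From (15),

$$\partial_3R=\frac{2a_0^2a_3}N+O(J/\sqrt N),\qquad \partial_jR=O(J/\sqrt N)\quad(j=0,1,2),\tag{20}$$

and all higher derivatives are $O(1)$.

**(j)** *For $J\ge8$ and $\rho\le\rho_0$, $\Delta\le C\nu$.*

Let $\zeta$ be the normalized state $e_{J-6}$ of $N-4$ particles. By (i), there is $\Psi\in\mathcal K\cap\mathcal S_{N,J}$ with $R\Psi=\zeta$. By (16), $\|G\Psi\|\le C$, so (14) and (18) with $p=1$ give $\langle\Psi,H\Psi\rangle\le C$.

The vector $R^\dagger\zeta$ belongs to $\mathcal H_{N,J}$, is orthogonal to $e_J$, and has scalar product $1$ with $\Psi$. Hence $\Delta\le C\|R^\dagger\zeta\|^2$. Since $R\zeta=0$, (19) and (20) give

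$$\|R^\dagger\zeta\|^2\le C\big(1+J^2/N+\|a_3\zeta\|^2\big).$$

The equation $R\zeta=0$ also gives $\|a_3^2\zeta\|\le C\nu$. Then $\|a_3\zeta\|^4\le\|a_3^2\zeta\|^2+\|a_3\zeta\|^2$ gives $\|a_3\zeta\|^2\le C\nu$. Finally, $J^2/N\le\sqrt\rho\,\nu$. ∎

**(k)** *For small $\rho$, let $u\in\mathcal S_{N,J}$, and put $\xi_k=Q_ku$, $\eta=Ru$ and $\|\xi\|^2=\sum_k\|\xi_k\|^2$. Then*

$$\|H'u\|^2\ge\frac N2\|\xi\|^2+\|R\eta\|^2+\sum_k\|Q_k\eta\|^2+\|a_3\eta\|^2+\Big(1-\frac{CJ^2}N\Big)\|\eta\|^2.\tag{21}$$

Expand $\|\sum_kQ_k^\dagger\xi_k+R^\dagger\eta\|^2$ by (19). The annihilators commute, so the terms with $\alpha=0$ form a sum of squares. They supply the second and third terms of (21). The terms with $\alpha\ne0$ are of three kinds.

- *Terms with two $Q$'s.* The main one is $\sum_k\|a_0\xi_k\|^2=N(1-O(\rho))\|\xi\|^2$. The exchange term $\sum_{k,l}\langle a_l\xi_k,a_k\xi_l\rangle$ is at least $-J\|\xi\|^2$. First derivatives of the $q_k$ contribute $O(\sqrt{NJ})\|\xi\|^2$, by summability. Second derivatives contribute non-negative diagonal terms.
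- *Terms with two $R$'s.* All are squares. By (20), those containing $\partial_3R$ and $\partial_3^2R=2a_0^2/N$ supply the last two terms of (21).
- *Mixed terms.* For $j\le3$, $\|\partial_jR\|\le C\sqrt J$ and $\sum_k\|\partial_jQ_k\eta\|^2\le CJ\|\eta\|^2$. Second derivatives occur only for $k\le6$ and are $O(1)$. The total is bounded by $CJ\|\xi\|\|\eta\|\le\frac N4\|\xi\|^2+C\frac{J^2}N\|\eta\|^2$.

Adding these estimates proves (21). ∎

**(l)** *For $J\le N$ and large $N$, every positive eigenvalue of $W$ on $\mathcal H_{N,J}$ is at least $c\nu$.*

Otherwise there are unit vectors $\Psi\in\mathcal H_{N,J}$ with $N\to\infty$, $W\Psi=E\Psi$ and $0<E=o(\nu)$. By (g), $\rho\to0$, so $\nu=o(N)$ and $J^2/N=o(\nu)$.

By (h), $H'$ and $W$ have the same kernel, so we can solve $H'u=\Psi$. Put

$$s^2=\langle u,\Psi\rangle=\|\xi\|^2+\|\eta\|^2 .$$

The Cauchy–Schwarz inequality gives $1=\langle\Psi,H'u\rangle\le Cs\sqrt E$. Thus $\|H'u\|^2=1=o(\nu)s^2$, and (21) yields

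$$\|\xi\|=o(s),\qquad \|R\eta\|^2+\sum_k\|Q_k\eta\|^2+\|a_3\eta\|^2+\|\eta\|^2=o(\nu)\|\eta\|^2.\tag{22}$$

In particular $\nu\to\infty$, so $\nu\sim J^{3/2}/\sqrt N=o(J)$.

We claim that in the state $\eta$ almost all the angular momentum is carried by the orbital $u_1$. By (22), $n_3$ has mean $o(\nu)$. By (17), (22) and $k\le J$, the mean of $\sum_{k\ge4}kn_k$ is $o(J)$.

To bound $n_2$, fix $t>0$ and apply $X=\mathbf 1_{n_3\le t\nu}$ to $R\eta$. In (15), the first term then has norm at most $t\nu+2$, and the last three have norm $o(\nu)$. Therefore

$$\|Xa_2^3\eta\|\le(Ct+o(1))J^{3/2}\|\eta\|.$$

Also $\|(1-X)\eta\|=o(\|\eta\|)$. As $t$ is arbitrary, $\|a_2^3\eta\|=o(J^{3/2})\|\eta\|$, so $n_2=o(J)$ in probability. Since $\eta$ has degree $J-6$, the claim follows: $\|Y\eta\|=o(s)$ for $Y=\mathbf 1_{n_1<J/2}$. By (16) and (22), $\|Yqu\|=o(s)$ for each quadric $q\in\mathfrak I$ of weight six.

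The eigenvector behaves in the opposite way. We have $Dq\Psi=[D,q]\Psi$, and $[D,q]$ is a quadric of weight seven in $\mathfrak I$. So $\|Dq\Psi\|^2+\|q\Psi\|^2\le CE$. By (17), $\|a_1q\Psi\|^2\le CJ^2E/N=o(JE)$, and hence $\|(1-Y)q\Psi\|=o(\sqrt E)$.

Together these bounds give $\langle u,W_{[6]}\Psi\rangle=o(s\sqrt E)$. By (18) and (22), the rest of $W$ also contributes $o(s\sqrt E)$. Thus $Es^2=\langle u,W\Psi\rangle=o(s\sqrt E)$, which contradicts $Cs\sqrt E\ge1$. ∎

Combining (g), (j) and (l) with $H\ge cW$ gives the second result.

**Theorem 2.** *Under the assumptions of Theorem 1, let $\kappa(\ell)>0$. There are constants $c,C>0$ such that, for all sufficiently large $N$ and all $8\le J\le\ell N$,*

$$c\Big(1+\frac{J^{3/2}}{N^{1/2}}\Big)\le\Delta(N,J)\le C\Big(1+\frac{J^{3/2}}{N^{1/2}}\Big).$$

By (1), for $8\le L\le\ell N$ the usual yrast state has $v=0$. Its gap among all states of angular momentum $L$ is $\min\{\Delta(N,L),N(V_0-V_2)/4\}$, which has the same order. The power $3/2$ matches that of the mean-field octupole occupation [16].

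The crossover occurs at $J\sim N^{1/3}$. Let $J\to\infty$ with fixed parity, and let $J^3/N\to\tau<\infty$. Then $J^2/N\to0$.

Let $\Pi_0$ project on the states in which only $u_0,u_2,u_3$ are occupied. Label these states by $n=n_3$. This number has the parity of $J$, and $n_2=(J-3n)/2$. Write $a$ for the lowering operator in $n$. On these states, (15) becomes

$$R=(1+o(1))\,a^2+\beta_N(n),\qquad \sup_{N,n}|\beta_N(n)|<\infty,\qquad \beta_N(n)\to\beta=\tfrac23\sqrt\tau,\tag{23}$$

where the $o(1)$ is uniform in $n$. We prove matching lower and upper bounds for the quadratic form of $H$.

First take unit vectors $\Psi_N\in\mathcal H_{N,J}$ with $\langle\Psi_N,H\Psi_N\rangle\le C$. By (17), $\|a_1\Psi_N\|\to0$, and $\psi_N=\Pi_0\Psi_N$ satisfies $\|\Psi_N-\psi_N\|\to0$. By (15), $\Pi_0R\Psi_N=R\psi_N+o(1)$. By (16), $\|R\Psi_N\|\le\|G\Psi_N\|+o(1)$.

The pair form of $H-UG^\dagger G$ is non-negative on $\mathcal M$, by (14) and $\epsilon_k>0$. Along any subsequence on which $\langle\Psi_N,W\Psi_N\rangle$ stays away from zero, (f) applies with $\ell=0$ and $\delta=0$. With (c), it gives

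$$\langle\Psi_N,H\Psi_N\rangle\ge U\|G\Psi_N\|^2-o(1).$$

The same bound is trivial if $\langle\Psi_N,W\Psi_N\rangle\to0$. By (23), $\|a^2\psi_N\|$ is then bounded, so a subsequence of $\psi_N$ converges in norm to some $\psi$. Along it, Fatou's lemma gives

$$\liminf\,\langle\Psi_N,H\Psi_N\rangle\ge U\|(a^2+\beta)\psi\|^2.\tag{24}$$

Conversely, let $\psi$ have finite support in $n$. By (i), choose $\Psi_N\in\mathcal K$ with $\Pi\Psi_N=\psi$. By (17), every $\xi\in\mathcal K$ satisfies $\|(1-\Pi)\xi\|^2\le C(J^2/N)\|\xi\|^2$. Apply this to $\Psi_N$ and to $R\Psi_N$. We get $\Psi_N-\psi\to0$ and $\|R\Psi_N\|\to\|(a^2+\beta)\psi\|$. Equations (14), (16) and (18) with $p=1$ then give

$$\langle\Psi_N,H\Psi_N\rangle\to U\|(a^2+\beta)\psi\|^2.\tag{25}$$

The mean of $v=D^\dagger D/N$ in $\psi$ is $O(J^2/N)$. Projecting $\Psi_N$ on $\mathcal H_{N,J}$ therefore changes it by $o(1)$ in norm, and does not increase its energy.

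The construction is linear in $\psi$, and finitely supported vectors are a core for the limiting form. The min–max principle, with (24) and (25), gives the third result.

**Theorem 3.** *Under the assumptions of Theorem 1, let $\kappa(0)>0$. Suppose $J\to\infty$ with fixed parity and $J^3/N\to\tau<\infty$. For each $k$, the $k$-th eigenvalue of $H$ on $\mathcal H_{N,J}$ converges to the $k$-th eigenvalue of*

$$\frac{27\lambda_4\lambda_6}{8(15\lambda_4+\lambda_6)}\,\Big(a^{\dagger2}+\tfrac23\sqrt\tau\Big)\Big(a^2+\tfrac23\sqrt\tau\Big),\qquad[a,a^\dagger]=1,\tag{26}$$

*restricted to the states with $a^\dagger a\equiv J \pmod 2$.*

The operator (26) is the Hamiltonian of a two-photon driven Kerr oscillator [17]. For $\tau>0$, its two zero modes are the even and odd superpositions of a pair of opposite coherent states. They are the limits of $e_J$ for even and odd $J$.

Consider now some examples. For contact, Gaussian and logarithmic Coulomb repulsion, $V_m$ is decreasing and strictly convex in $m$. So $\kappa(1)\ge\inf_m\lambda_m>0$, and all three theorems apply, the first two up to $J=N$.

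For contact forces with $V_0=1$, we have $\lambda_m=m/2-1$ and $U=27/68$. At $\tau=0$, (26) reproduces the levels $27n(n-1)/68$ of [7–10]. For $\tau>0$ it does not. Indeed, the nonzero levels of $(a^{\dagger2}+\beta)(a^2+\beta)$ are the levels of

$$(a^2+\beta)(a^{\dagger2}+\beta)=(a^{\dagger2}+\beta)(a^2+\beta)+4a^\dagger a+2.$$

For $\beta>0$, these lie strictly above $2$ in the even sector and above $6$ in the odd one. The octupole formula thus requires $J\ll N^{1/3}$, which is much more restrictive than $J\ll N$. Theorem 2 also proves the gap of order $N$ observed in [8].

Next, compare Theorem 1 with the condition of [5]. Since $\kappa(\ell)\le\kappa(0)$, the inequalities $\lambda_4,\lambda_6\ge0$ are necessary. None of the higher inequalities is.

To see this, suppose that $\lambda_4,\lambda_6>0$ and $\lambda_m\ge0$ for $m\ge8$. By (7), $\langle\phi,h\phi\rangle>0$ for every nonzero admissible $\phi$, and (12) gives $\kappa(1)>0$. Lowering each $\lambda_m$ by at most $\varepsilon$ lowers $\kappa(1)$ by at most $\varepsilon$. So those $\lambda_m$ that vanish can all be made negative, and for large $N$ the lowest states remain unchanged for every $J\le N$.

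As an explicit case, add a pseudopotential $V_8=-t$ to the contact interaction. The condition of [5] is $t\le3$. By the preceding argument, the states survive for all $J\le N$ when $t$ is slightly larger than $3$. For slow rotation,

$$2^{k-1}\epsilon_k=(k-4)2^{k-3}+1-t\binom k8 .$$

The threshold is the minimum over $k\ge8$ of $[(k-4)2^{k-3}+1]/\binom k8$. This ratio decreases for $8\le k\le14$ and increases afterwards, so

$$t_*=\frac{20481}{3003}\approx6.82 .$$

For $t<t_*$ and large $N$, the condensed vortex states are the exact lowest states up to a fixed positive value of $J/N$. For $t>t_*$ they fail at arbitrarily small $J/N$.

To conclude, at large $N$ the condensed vortex states are the exact generalized yrast states when the mean-field constant (2) is positive, and are not when it is negative. Above them lies a gap that grows from order one to order $N$ as $1+(J^3/N)^{1/2}$, with the crossover described by (26).

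The borderline case $\kappa(\ell)=0$ is not decided here. For $\ell>0$ the constant $\kappa(\ell)$ is given variationally rather than in closed form, and the compactness argument gives no numerical threshold for $N$. The sectors with $J>N$, where $e_J$ does not exist, require other methods.
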